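\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Christoffel formulas by division with remainder]
{CMV biorthogonal Laurent polynomials:\\
Christoffel and Christoffel--Geronimus formulas by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas of Ariznabarreta, Mañas and Toledano describe how the two CMV biorthogonal
families of a quasidefinite sesquilinear form, and their norms, change when one argument
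of the form is multiplied or divided by a Laurent polynomial
$L_nz^n+\dots+L_{-n}z^{-n}$ with $L_nL_{-n}\neq0$. A short proof of all these formulas
is given, for zeros of any multiplicity and arbitrary masses. Each transformation is
reduced to the same elimination step, in which a matrix of order $2n$ yields one family
by acting on rows and the other by acting on columns. In the Geronimus case the reduction
is a division with remainder. The second kind functions, the mass matrix and the divided
difference that enter the formulas all come from the partial fraction basis of the
remainders. No semi-infinite matrices, perturbed kernels or perturbed second kind
functions are needed, and the denominators are shown to be nonzero. The unit circle
formulas follow as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying or dividing a linear functional by a polynomial is among the oldest
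operations in the theory of orthogonal polynomials. For multiplication, Christoffel
\cite{christoffel} wrote the new orthogonal polynomials as determinants of fixed order in
the old ones, see \cite[Theorem 2.5]{Sze}. Division, which leaves room for masses at the
zeros of the divisor, goes back to Geronimus \cite{Geronimus}. Determinantal formulas for
rational factors, involving the second kind functions, are due to Uvarov \cite{Uva}, see
also \cite{Zhe}. Their counterparts on the unit circle were found by Godoy and Marcellán
\cite{Godoy1,Godoy2} and by Ismail and Ruedemann \cite{ismail}.

Ariznabarreta, Mañas and Toledano \cite{AMT} solved both problems for general
quasidefinite sesquilinear forms on Laurent polynomials, taken in the CMV order
\cite{CMV,watkins}; see also \cite{AMT2}. In this generality a factor cannot be moved
from one argument of the form to the other, so the two biorthogonal families transform
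differently. One obeys a formula of the classical shape. The other is given by a
determinant containing a Christoffel--Darboux kernel and, in the Geronimus case, a mixed
kernel, the masses and a divided difference. The proof in \cite{AMT} builds banded
connection matrices from Gauss--Borel factorizations. It then relates the perturbed
second kind functions, kernels and mixed kernels to the original ones, computes limits of
their derivatives at the zeros, and eliminates the perturbed kernels. The Gauss--Borel
method is also used in the matrix and multiple settings \cite{AGMM,HM,MR1,MR2} and in the
survey \cite{survey}.

Direct arguments are known for related formulas. For ordinary polynomials and a
two-variable weight, Delvaux \cite[\S2.3]{Delvaux}, following Akemann et al., verifies
Christoffel formulas for both families from orthogonality and the reproducing property.
For univariate functionals and multiple orthogonality, Kozhan and Vaktnäs \cite{KV} treat
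the values of the second kind functions, masses included, as pairings of the divided
functional with the quotients $L(z)/(z-\zeta)$. Pairings with the perturbed form also
underlie the nonspectral formulas of \cite{AGMM}. That the nonvanishing of the
denominators governs the existence of the perturbed families appears in
\cite{KV,MR1,MR2}. Recently, Mañas \cite{bilateral} combined polynomial division with
block elimination to obtain determinantal formulas in a much wider setting, which
includes Laurent supports. There the determinants are assembled from enlarged spaces,
constraint equations and mass coordinates.

\subsection{Objectives, results and layout of the paper}

We give a short proof of the two main results of \cite{AMT}, the Christoffel formulas
(Theorem~\ref{teo:C}) and the Christoffel--Geronimus formulas (Theorem~\ref{teo:G}), which
carry the same numbers there. Both families, the norms and both types of each
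perturbation are covered, with arbitrary multiplicities and masses. No result of
\cite{AMT} is used.

The formulas belong to \cite{AMT}. Our treatment of the family of classical shape is the
classical one, and we borrow the uses of the reproducing property and of the quotients
$L(z)/(z-\zeta)$ just described. The simplification lies in the following points.
\begin{enumerate}
\item For the Geronimus kernel formula, which has the longest proof in \cite{AMT}, we
divide the unknown polynomial itself by $L$. Testing its orthogonality against $2n$
original polynomials gives the remainder, and testing it against the original kernel
gives the quotient. The formula just says that the dividend is $L$ times the quotient
plus the remainder.
\item We write remainders in the partial fraction basis. The single identity
\eqref{eq:key} then accounts for the second kind functions, the multiplicities and the
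masses.
\item Both theorems become cases of one elimination step, Proposition~\ref{pro:elim}.
The two types of each perturbation are exchanged by taking adjoints.
\end{enumerate}
The argument also shows that the nonvanishing hypotheses on the determinants in
\cite{AMT} hold automatically, and that Theorem~\ref{teo:C} needs no lower bound on the
degree. One misprinted index is corrected in Remark~\ref{rem:misprint}.

The rest of this section fixes the notation and proves the two tools, division and
elimination. Christoffel transformations occupy \S2 and Geronimus transformations \S3.
The two theorems are deduced in the Appendix.

\subsection{CMV biorthogonal Laurent polynomials}

The CMV basis of $\Lambda:=\C[z,z^{-1}]$ is $\chi^{(2j)}=z^j$, $\chi^{(2j+1)}=z^{-j-1}$,
$j\ge0$. Let $\Lambda_l$ be the span of $\chi^{(0)},\dots,\chi^{(l-1)}$, that is, of the
$l$ consecutive powers of $z$ starting at $z^{-\lfloor l/2\rfloor}$. The elements of
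$\chi^{(l)}+\Lambda_l$ are called \emph{monic of degree $l$}.

\begin{defi}
A bivariate linear functional $u$ defines the sesquilinear form
\[
\pair{f,g}_u:=\big\langle u_{z_1,\bar z_2},f(z_1)\otimes\overline{g(z_2)}\big\rangle .
\]
It is \emph{quasidefinite} if this form is nondegenerate on every $\Lambda_l$.
\end{defi}

Throughout, $u$ is quasidefinite. Hence there are unique monic $\phi_{1,l},\phi_{2,l}$ of
degree $l$ with $\pair{\phi_{1,l},\Lambda_l}_u=0=\pair{\Lambda_l,\phi_{2,l}}_u$, and
\[
\pair{\phi_{1,j},\phi_{2,l}}_u=\delta_{j,l}H_l,\qquad H_l\neq0 .
\]
To handle both families at once we let $\{a,b\}=\{1,2\}$ and put $H_{1,l}:=H_l$,
$H_{2,l}:=\bar H_l$.

\begin{defi}[Christoffel--Darboux kernels]
For $z\neq0$ let
\[
K^{[l]}_{a,z}:=\sum_{j=0}^{l-1}\overline{\phi_{b,j}(z)}\,H_{a,j}^{-1}\,\phi_{a,j}\in\Lambda_l .
\]
In the notation of \cite{AMT}, $K^{[l]}_{1,z}(x)=K^{[l]}(\bar z,x)$ and
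$K^{[l]}_{2,z}(x)=\overline{K^{[l]}(\bar x,z)}$.
\end{defi}

Checking on the basis $g=\phi_{2,j}$ gives the reproducing property
\begin{equation}\label{eq:rep}
\big\langle K^{[l]}_{1,z},g\big\rangle_u=\overline{g(z)},\qquad g\in\Lambda_l .
\end{equation}

\begin{rem}\label{rem:adjoint}
Passing to the adjoint form $\pair{f,g}_{u^\dagger}:=\overline{\pair{g,f}_u}$ preserves
nondegeneracy on each $\Lambda_l$. It exchanges the indices $1$ and $2$ in $\phi_{a,l}$,
$H_{a,l}$ and $K^{[l]}_{a,z}$.
\end{rem}

\subsection{Division and elimination}

\begin{defi}[Prepared Laurent polynomials and spectral jets]
A Laurent polynomial $L(z)=L_nz^n+\dots+L_{-n}z^{-n}$, $n\ge1$, is \emph{prepared} if
$L_nL_{-n}\neq0$. We fix one, with zeros $\zeta_1,\dots,\zeta_d$ of multiplicities
$m_1,\dots,m_d$, and put $\lambda_l:=L_{(-1)^ln}$. The \emph{spectral jet} of a function
$f$ and the \emph{partial fraction basis} are the rows
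\[
\J^L_f:=\bigg[\frac{f^{(r)}(\zeta_i)}{r!}\bigg]_{(i,r)},\qquad
E(z):=\bigg[\frac{L(z)}{(z-\zeta_i)^{r+1}}\bigg]_{(i,r)},
\]
indexed by the $2n$ pairs $(i,r)$, $1\le i\le d$, $0\le r<m_i$, in lexicographic order.
\end{defi}

Elements of $\C^{2n}$ are columns, and $e_1,\dots,e_{2n}$ is the standard basis.

\begin{pro}[Division]\label{pro:div}
The entries of $E$ lie in $\Lambda_{2n}$. Moreover, for $l\ge0$:
\begin{enumerate}
\item if $f$ is monic of degree $l$, then $Lf/\lambda_l$ is monic of degree $l+2n$;
\item $\Lambda_{l+2n}=\{Lq+Ec:\ q\in\Lambda_l,\ c\in\C^{2n}\}$;
\item $\{g\in\Lambda_{l+2n}:\ \J^L_g=0\}=L\Lambda_l$.
\end{enumerate}
\end{pro}

\begin{proof}
The entries of $E$ involve only $z^{-n},\dots,z^{n-1}$. Comparing exponents shows that
$L\Lambda_l\subset\Lambda_{l+2n}$ and that the only term of $L\chi^{(l)}$ outside
$\Lambda_{l+2n}$ is $\lambda_l\chi^{(l+2n)}$. This gives (i). For $g\in\Lambda_{l+2n}$,
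subtract from $g/L$ its principal parts at the $\zeta_i$. What remains is a rational
function $q$ with no poles in $\C\setminus\{0\}$, hence a Laurent polynomial. So
$g=Lq+Ec$, where $q\in\Lambda_l$ by (i), and $c=0$ exactly when $\J^L_g=0$.
\end{proof}

\begin{defi}\label{def:A}
Given $a$ and a linear map $T$ from $\Lambda$ to rows of length $2n$, put
$T_j:=T(\phi_{a,j})$ and, for $k\ge0$ and any such row $w$,
\[
\Phi_k:=\begin{bmatrix}\phi_{a,k}\\ \vdots\\ \phi_{a,k+2n-1}\end{bmatrix},\qquad
A_k:=\begin{bmatrix}T_k\\ \vdots\\ T_{k+2n-1}\end{bmatrix},\qquad
\Delta_k(w):=\begin{vmatrix}T_{k+1}\\ \vdots\\ T_{k+2n-1}\\ w\end{vmatrix}.
\]
The last quasideterminant of a matrix with scalar corner $D$ is
$\Theta_*\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}:=D-CA^{-1}B
=\begin{vsmallmatrix}A&B\\C&D\end{vsmallmatrix}\big/\det A$.
\end{defi}

Note that $\Delta_k(T_{k+2n})=\det A_{k+1}$. Whenever the inverses exist, Cramer's rule
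gives
\begin{equation}\label{eq:cramer}
\Theta_*\begin{bmatrix}A_k&e_1\\ w&0\end{bmatrix}=-wA_k^{-1}e_1=\frac{\Delta_k(w)}{\det A_k},
\qquad
\Theta_*\begin{bmatrix}A_{k+1}&e_{2n}\\ w&0\end{bmatrix}=-\frac{\Delta_k(w)}{\det A_{k+1}} .
\end{equation}
In the first identity the sign changes because $w$ is moved past $2n-1$ rows.

\begin{pro}[Elimination]\label{pro:elim}
Let $a=1$, $k\ge0$, and consider the conditions
\begin{equation}\label{eq:cond}
\pair{p,\Lambda_k}_u=0,\qquad T(p)=0 .
\end{equation}
The matrix $A_k$ is invertible if and only if $p=0$ is their only solution in
$\Lambda_{k+2n}$. Suppose that it is invertible, and let $q$ be monic of degree $k$.
\begin{enumerate}
\item If $p$ is monic of degree $k+2n$ and satisfies \eqref{eq:cond}, then
\[
p=\Theta_*\begin{bmatrix}A_k&\Phi_k\\ T_{k+2n}&\phi_{1,k+2n}\end{bmatrix},\qquad
\pair{p,q}_u=H_k\,\Theta_*\begin{bmatrix}A_k&e_1\\ T_{k+2n}&0\end{bmatrix}
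=H_k\frac{\det A_{k+1}}{\det A_k}.
\]
\item If $v\in\C^{2n}$ and $\pair{f,q}_u=T(f)v$ for all $f\in\Lambda_{k+2n}$, then
\[
v=H_kA_k^{-1}e_1,\qquad
\overline{q(z)}=T\big(K^{[j]}_{1,z}\big)v\quad\text{for }k<j\le k+2n .
\]
\end{enumerate}
\end{pro}

\begin{proof}
The first condition in \eqref{eq:cond} says that the expansion of $p$ in the $\phi_{1,j}$
has no terms with $j<k$. So the solutions in $\Lambda_{k+2n}$ are the $y\Phi_k$, where $y$
is a row with $yA_k=0$. This proves the criterion. In the same way, in (i) we have
$p=\phi_{1,k+2n}+y\Phi_k$ with $yA_k=-T_{k+2n}$. Both formulas follow, because
$\pair{\Phi_k,q}_u=H_ke_1$ and $\pair{\phi_{1,k+2n},q}_u=0$. In (ii), let $f$ run through
the entries of $\Phi_k$ to get $H_ke_1=A_kv$. Then take $f=K^{[j]}_{1,z}$ and use
\eqref{eq:rep}.
\end{proof}

\section{Christoffel transformations}

\begin{defi}
The Christoffel transformations $\hat u^{(1)}=L(z_1)u$ and
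$\hat u^{(2)}=u\overline{L(z_2)}$ are given by
\[
\pair{f,g}_{\hat u^{(1)}}:=\pair{Lf,g}_u,\qquad
\pair{f,g}_{\hat u^{(2)}}:=\pair{f,Lg}_u .
\]
Their biorthogonal polynomials and norms, when they exist, carry a hat.
\end{defi}

\subsection{Connection formulas}

\begin{pro}\label{pro:connC}
Let $\hat u^{(1)}$ be quasidefinite and $l\ge0$. Then
$\langle L\hat\phi_{1,l},\Lambda_l\rangle_u=0$, and there is $v\in\C^{2n}$ such that
$\langle f,\hat\phi_{2,l}\rangle_u=\J^L_fv$ for all $f\in\Lambda_{l+2n}$.
\end{pro}

\begin{proof}
The first claim is the orthogonality of $\hat\phi_{1,l}$. That of $\hat\phi_{2,l}$ says
that the linear functional $\langle\,\cdot\,,\hat\phi_{2,l}\rangle_u$ vanishes on
$L\Lambda_l$. By Proposition~\ref{pro:div}(iii) this is the kernel of the jet map on
$\Lambda_{l+2n}$, so the functional factors through that map.
\end{proof}

\subsection{Christoffel formulas}

\begin{teo}[Christoffel formulas]\label{teo:C}
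Let $\hat u=\hat u^{(a)}$ and $l\ge0$. Take $T(f)=\J^L_f$ in Definition~\ref{def:A}, so
that $T_j=\J^L_{\phi_{a,j}}$, and put $\hat\tau_l:=\det A_l$. Then $\hat\tau_l\neq0$ if
and only if $\hat u$ is nondegenerate on $\Lambda_l$. If $\hat u$ is quasidefinite, then
\begin{align}
\hat\phi_{a,l}(z)&=\frac{\lambda_l}{L(z)}\,
\Theta_*\begin{bmatrix}A_l&\Phi_l(z)\\ T_{l+2n}&\phi_{a,l+2n}(z)\end{bmatrix}
=\frac{\lambda_l}{L(z)\,\hat\tau_l}
\begin{vmatrix}T_l&\phi_{a,l}(z)\\ \vdots&\vdots\\ T_{l+2n}&\phi_{a,l+2n}(z)\end{vmatrix},
\label{eq:C1}\\
\hat H_{a,l}&=\lambda_lH_{a,l}\,
\Theta_*\begin{bmatrix}A_l&e_1\\ T_{l+2n}&0\end{bmatrix}
=\lambda_lH_{a,l}\frac{\hat\tau_{l+1}}{\hat\tau_l},
\label{eq:C2}\\
\overline{\hat\phi_{b,l}(z)}&=\frac{\hat H_{a,l}}{\lambda_l}\,
\Theta_*\begin{bmatrix}A_{l+1}&e_{2n}\\ \J^L_{K^{[l+1]}_{a,z}}&0\end{bmatrix}
=-\frac{H_{a,l}}{\hat\tau_l}\,\Delta_l\Big(\J^L_{K^{[l+1]}_{a,z}}\Big).
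\label{eq:C3}
\end{align}
\end{teo}

\begin{proof}
It is given in the Appendix.
\end{proof}

\begin{rem}\label{rem:misprint}
The cases $a=1,2$ are the six formulas of \cite[Theorem 1]{AMT}. There, the last member
of \eqref{eq:C3} is printed with denominator $\hat\tau_{l+1}$, although the
quasideterminantal member agrees with ours. Monicity forces the denominator $\hat\tau_l$,
since the coefficient of $\overline{\phi_{b,l}(z)}$ in the numerator is
$-\Delta_l(T_l)=\hat\tau_l$.
\end{rem}

\subsection{Reduction to the unit circle}\label{sec:circle}

Let $g_*(z):=\overline{g(1/\bar z)}$, and suppose that $\pair{f,g}_u=\pair{u_z,fg_*}$ for
a univariate functional $u_z$ on the unit circle. Then $\pair{Lf,g}_u=\pair{f,L_*g}_u$.
So Theorem~\ref{teo:C} applies twice to the same perturbed form, with $a=1$ and $L$, and
with $a=2$ and $L_*$. For $L_*$ the number $\lambda_l$ is replaced by
$\bar\lambda_{l+1}$. Each perturbed polynomial and norm thus has two expressions, as in
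\cite[\S2.3]{AMT}.

\section{Geronimus transformations}

As in \cite{AMT}, we assume that the divisor, $L(z_1)$ or $\overline{L(z_2)}$, has no
zeros on the support of $u$. Then $u$ can be divided by it, and the corresponding Cauchy
transform below can be differentiated under $u$ near the points $\bar\zeta_i$. These are
the only analytic facts that we need.

\begin{defi}
Let $\xi=[\xi_{i,r}]$ be any row of $2n$ linear functionals on $\Lambda$, the
\emph{masses}. The Geronimus transformations are given by
\[
\pair{f,g}_{\check u^{(1)}}:=\pair{f/L,g}_u+\J^L_f\pair{\xi,g}^\dagger,\qquad
\pair{f,g}_{\check u^{(2)}}:=\pair{f,g/L}_u+\pair{\xi,f}\big(\J^L_g\big)^\dagger,
\]
where $\dagger$ denotes the conjugate transpose. Their biorthogonal polynomials and
norms, when they exist, carry a check.
\end{defi}

Since $L\Lambda$ is the kernel of the jet map, these are all the solutions of
$L(z_1)\check u^{(1)}=u$ and of $\check u^{(2)}\overline{L(z_2)}=u$.

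\subsection{Connection formulas}

\begin{defi}
The Cauchy transforms of $f\in\Lambda$ are
\[
C_1[f](x):=\pair{f(z_1),\frac1{\bar x-z_2}}_u,\qquad
C_2[f](x):=\overline{\pair{\frac1{\bar x-z_1},f(z_2)}_u},
\]
and the second kind functions are $C_{a,j}:=C_a[\phi_{a,j}]$. Let
$\bar L(x):=\overline{L(\bar x)}$, whose zeros are the $\bar\zeta_i$. We put
\[
\mathcal L_i:=\Bigg[\frac{\overline{L^{(s+r+1)}(\zeta_i)}}{(s+r+1)!}\Bigg]_{s,r=0}^{m_i-1},
\qquad \mathcal L:=\diag(\mathcal L_1,\dots,\mathcal L_d),\qquad
R_a(f):=\J^{\bar L}_{C_a[f]}-\pair{\xi,f}\mathcal L .
\]
\end{defi}

The Hankel block $\mathcal L_i$ vanishes above its antidiagonal, and its other entries
are the Taylor coefficients of $\bar L(x)/(x-\bar\zeta_i)^{m_i}$ at $\bar\zeta_i$. Thus
$\mathcal L$ is the matrix so denoted in \cite{AMT}.

\begin{pro}\label{pro:connG}
For all $f,q\in\Lambda$ and $c\in\C^{2n}$,
\begin{equation}\label{eq:key}
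\pair{f,Lq+Ec}_{\check u^{(2)}}=\pair{f,q}_u-R_1(f)\,\bar c .
\end{equation}
\end{pro}

\begin{proof}
The jet of $Lq$ is zero, so $\pair{f,Lq}_{\check u^{(2)}}=\pair{f,q}_u$. It remains to
pair $f$ with each entry $E_{i,r}$. First,
\[
\pair{f,E_{i,r}/L}_u
=\pair{u_{z_1,\bar z_2},\frac{f(z_1)}{(\bar z_2-\bar\zeta_i)^{r+1}}}
=-\frac1{r!}\,C_1[f]^{(r)}(\bar\zeta_i).
\]
Second, $E_{i,r}$ vanishes to order $m_j$ at each $\zeta_j\neq\zeta_i$, and its $s$-th
Taylor coefficient at $\zeta_i$ is the $(s+r+1)$-th one of $L$. So
$(\J^L_{E_{i,r}})^\dagger$ is the column $(i,r)$ of $\mathcal L$. Together these show
that $\pair{f,E_{i,r}}_{\check u^{(2)}}$ is the entry $(i,r)$ of $-R_1(f)$.
\end{proof}

\subsection{Christoffel--Geronimus formulas}

\begin{teo}[Christoffel--Geronimus formulas]\label{teo:G}
Let $\check u=\check u^{(b)}$ and $l\ge2n$. Take $T=R_a$ in Definition~\ref{def:A}, so
that $T_j=\J^{\bar L}_{C_{a,j}}-\pair{\xi,\phi_{a,j}}\mathcal L$, and put
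\[
\check\tau_l:=\det A_{l-2n},\qquad
W_l(z):=\overline{L(z)}\,R_a\big(K^{[l]}_{a,z}\big)+\overline{E(z)} .
\]
Then $\check\tau_l\neq0$ if and only if $\check u$ is nondegenerate on $\Lambda_l$. If
$\check u$ is quasidefinite, then
\begin{align}
\check\phi_{a,l}(z)&=
\Theta_*\begin{bmatrix}A_{l-2n}&\Phi_{l-2n}(z)\\ T_l&\phi_{a,l}(z)\end{bmatrix}
=\frac1{\check\tau_l}
\begin{vmatrix}T_{l-2n}&\phi_{a,l-2n}(z)\\ \vdots&\vdots\\ T_l&\phi_{a,l}(z)\end{vmatrix},
\label{eq:G1}\\
\check H_{a,l}&=\frac{H_{a,l-2n}}{\bar\lambda_l}\,
\Theta_*\begin{bmatrix}A_{l-2n}&e_1\\ T_l&0\end{bmatrix}
=\frac{H_{a,l-2n}}{\bar\lambda_l}\,\frac{\check\tau_{l+1}}{\check\tau_l},
\label{eq:G2}\\
\overline{\check\phi_{b,l}(z)}&=-\frac{H_{a,l-2n}}{\bar\lambda_l}\,
\Theta_*\begin{bmatrix}A_{l-2n}&e_1\\ W_l(z)&0\end{bmatrix}
=-\frac{H_{a,l-2n}}{\bar\lambda_l\,\check\tau_l}\,\Delta_{l-2n}\big(W_l(z)\big).
\label{eq:G3}
\end{align}
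\end{teo}

\begin{proof}
It is given in the Appendix.
\end{proof}

\begin{rem}
The cases $a=1,2$ are the six formulas of \cite[Theorem 2]{AMT}, where the row $W_l$ is
written with mixed kernels and the divided difference
$\delta L(z,x):=\frac{L(z)-L(x)}{z-x}$. The mixed kernels are, by linearity, the Cauchy
transforms
\[
K^{[l]}_{\phi,C}(\bar z,x)=C_1\big[K^{[l]}_{1,z}\big](x),\qquad
\overline{K^{[l]}_{C,\phi}(\bar x,z)}=C_2\big[K^{[l]}_{2,z}\big](x).
\]
Moreover $\J^L_{\delta L(z,\cdot)}=E(z)$. Indeed, when $L(z)\neq0$ the jet in $x$ of
$L(z)/(z-x)$ is $E(z)$ and that of $L(x)/(z-x)$ is zero, and the remaining $z$ follow by
continuity. Hence, for $a=1$,
\[
W_l(z)=\overline{L(z)}\Big(\J^{\bar L}_{K^{[l]}_{\phi,C}(\bar z,\cdot)}
-\big\langle\xi,K^{[l]}(\bar z,\cdot)\big\rangle\mathcal L\Big)
+\overline{\J^L_{\delta L(z,\cdot)}} .
\]
For $a=2$ the two kernels are replaced by $\overline{K^{[l]}_{C,\phi}(\bar x,z)}$ and
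$\overline{K^{[l]}(\bar x,z)}$, as functions of $x$. The last term is unchanged: in
\cite{AMT} it then comes from $\delta L(\bar x,z)$ at the points $\bar x=\zeta_i$.
\end{rem}

\subsection{Reduction to the unit circle}

In the setting of \S\ref{sec:circle}, take any $\Xi\in\C^{2n\times2n}$ and let
\[
\pair{f,g}_{\check u}:=\pair{u_z,fg_*/L}+\J^L_f\,\Xi\,\big(\J^{L_*}_g\big)^\dagger .
\]
This form is $\check u^{(1)}$ for $L$ with masses $\pair{\xi,g}=\J^{L_*}_g\Xi^\dagger$. It
is also $\check u^{(2)}$ for $L_*$ with masses $\pair{\xi,f}=\J^L_f\Xi$. Therefore
Theorem~\ref{teo:G} applies twice, with the respective rows
\[
T_j=\J^{\bar L}_{C_{2,j}}-\J^{L_*}_{\phi_{2,j}}\Xi^\dagger\mathcal L
\qquad\text{and}\qquad
T_j=\J^{\bar L_*}_{C_{1,j}}-\J^{L}_{\phi_{1,j}}\Xi\,\mathcal L_* ,
\]
where $\mathcal L_*$ is the matrix $\mathcal L$ of $L_*$. This specialization gives the
pairs of expressions in \cite[Theorem 3]{AMT}.

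\appendix
\section*{Appendix. Proofs}

\begin{proof}[Proof of Theorem~\ref{teo:C}]
The adjoint of $\hat u^{(2)}$ is the first Christoffel transformation of $u^\dagger$. By
Remark~\ref{rem:adjoint} we may therefore assume $a=1$. We use
Proposition~\ref{pro:elim} with $k=l$.

By Proposition~\ref{pro:div}(iii), the solutions of \eqref{eq:cond} in $\Lambda_{l+2n}$
are the products $Lf$ with $f\in\Lambda_l$ and $\pair{f,\Lambda_l}_{\hat u}=0$. This gives
the criterion for $\hat\tau_l\neq0$.

Let $\hat u$ be quasidefinite, and put $p:=L\hat\phi_{1,l}/\lambda_l$ and
$q:=\hat\phi_{2,l}$. They are monic of degrees $l+2n$ and $l$, and
$\pair{p,q}_u=\hat H_l/\lambda_l$. Since $\J^L_p=0$, Proposition~\ref{pro:connC} shows
that both parts of Proposition~\ref{pro:elim} apply. Part (i) is \eqref{eq:C1} and
\eqref{eq:C2}. Part (ii), with $j=l+1$, gives
\[
\overline{\hat\phi_{2,l}(z)}=H_l\,\J^L_{K^{[l+1]}_{1,z}}A_l^{-1}e_1 ,
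\]
which is \eqref{eq:C3} by \eqref{eq:cramer} and \eqref{eq:C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:G}]
The adjoint of $\check u^{(1)}$ is the second Geronimus transformation of $u^\dagger$,
with the same $L$ and $\xi$, and taking adjoints exchanges $C_1$ and $C_2$. By
Remark~\ref{rem:adjoint} we may therefore assume $a=1$, $b=2$. We use
Proposition~\ref{pro:elim} with $k=l-2n$.

By Proposition~\ref{pro:div}(ii) and \eqref{eq:key}, the conditions \eqref{eq:cond} say
exactly that $\pair{p,\Lambda_l}_{\check u}=0$. This gives the criterion for
$\check\tau_l\neq0$.

Let $\check u$ be quasidefinite, so that $p:=\check\phi_{1,l}$ satisfies \eqref{eq:cond}.
Divide the other polynomial by $L$:
\[
\lambda_l\check\phi_{2,l}=Lq+E\bar v,\qquad v\in\C^{2n}.
\]
The quotient $q$ is monic of degree $k$ by Proposition~\ref{pro:div}, because
$E\bar v\in\Lambda_l$ and $\lambda_k=\lambda_l$. Now \eqref{eq:key} reads
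\[
\bar\lambda_l\,\big\langle f,\check\phi_{2,l}\big\rangle_{\check u}
=\pair{f,q}_u-T(f)v,\qquad f\in\Lambda .
\]
For $f=p$ we get $\bar\lambda_l\check H_l=\pair{p,q}_u$, so
Proposition~\ref{pro:elim}(i) yields \eqref{eq:G1} and \eqref{eq:G2}. For $f\in\Lambda_l$
the left-hand side vanishes, so Proposition~\ref{pro:elim}(ii) applies. With $j=l$ it
yields
\[
\bar\lambda_l\,\overline{\check\phi_{2,l}(z)}
=\overline{L(z)}\;\overline{q(z)}+\overline{E(z)}\,v
=W_l(z)\,v=H_k\,W_l(z)A_k^{-1}e_1 ,
\]
which is \eqref{eq:G3} by \eqref{eq:cramer}.
\end{proof}

\end{document}
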